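\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\roman*)},ref=\roman*}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mt}{\widetilde{M}}
\newcommand{\Ft}{\widetilde{\cF}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\core}{core}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}

\title[Minimality in universal circles]{Minimality of the action on the universal circles of taut foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
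We determine for which taut foliations with hyperbolic leaves, and for which of their minimal universal circles, the fundamental group acts minimally and with a dense orbit on pairs of distinct points. Both properties hold whenever the foliation is not $\R$-covered. In general, the only exceptions form an explicit list of circles associated to $\R$-covered Anosov flows. This extends a theorem of Fenley and Potrie on uniform foliations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cF$ be a foliation of a closed connected $3$-manifold $M$ \emph{with hyperbolic leaves}, meaning that some continuous metric on $M$ gives every leaf curvature $-1$. By Candel's theorem \cite{Can}, this includes all taut foliations of hyperbolic $3$-manifolds. Each leaf of the lift $\Ft$ of $\cF$ to the universal cover $\mt$ has a circle at infinity. A \emph{universal circle} is a circle $S$ with an action of $\pi_1(M)$ and a compatible family of monotone maps from $S$ to these circles (see \S\ref{ss.uc}). Universal circles exist by work of Thurston and Calegari--Dunfield \cite{CD}. One says that $S$ is a \emph{minimal universal circle} if no arc of $S$ is collapsed by all the maps. This is a normalization, since every universal circle can be collapsed onto a minimal one.

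When $\cF$ is \emph{$\R$-covered}, that is, when the leaf space of $\Ft$ is a line, there is a \emph{standard} universal circle for which all the maps are homeomorphisms \cite{Th,Ca1,Fen3}. Fenley and Potrie \cite[Theorem 1.2]{FP} proved that if $\cF$ is uniform, then the action on this circle is minimal and has a dense orbit on pairs of distinct points. Calegari \cite[Lemma 5.2.2]{Ca1} had proved minimality for non-uniform $\R$-covered foliations with dense leaves, other than those of suspension Anosov flows.

We treat all foliations with hyperbolic leaves and all their minimal universal circles. An action on $S$ is \emph{extremely proximal} if for any nonempty open sets $U,V\subset S$ some group element maps $S\setminus U$ into $V$. This implies both conclusions above, and in the uniform case it is \cite[Lemma 5.4]{FP}. Our first result is the following.

\begin{teo}\label{t.branch}
Let $\cF$ be a foliation with hyperbolic leaves of a closed $3$-manifold $M$. If $\cF$ is not $\R$-covered, then the action of $\pi_1(M)$ on every minimal universal circle of $\cF$ is extremely proximal. In particular, it is minimal and has a dense orbit on pairs of distinct points.
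\end{teo}

We do not assume that $M$ is atoroidal, that the leaves are dense, or that there is a transverse pseudo-Anosov flow.

The known minimality results beyond the $\R$-covered case concern particular circles. The action on the boundary of the orbit space of a non-$\R$-covered pseudo-Anosov flow is minimal; see Fenley \cite{Fen4}, Bonatti \cite{Bon} and Landry--Minsky--Taylor \cite{LMT}. In atoroidal manifolds this boundary is a universal circle for every foliation almost transverse to the flow \cite{LMT}. If the foliation has finite depth and the flow has no perfect fits, it is the only minimal one \cite{LT}. A particular circle for foliations with one-sided branching is studied in \cite{Ca2}. In general, however, one foliation can have minimal universal circles with non-conjugate actions, as Buckminster and Taylor showed \cite{BT}. Theorem \ref{t.branch} applies to all of them.

For $\R$-covered foliations there are exceptions. Take an $\R$-covered Anosov flow with transversely oriented weak foliations, and let $L^u\cong\R$ be its unstable leaf space. Put $S_\infty=L^u\cup\{\infty\}$. If the flow is skew, with one-step-up map $\tau\colon L^u\to L^u$, put $S_k=L^u/\tau^k$ for $k\geq1$. Each of these is a minimal universal circle for the weak stable foliation (see \S\ref{s.examples}), and $S_1$ is the standard one. Our main result says that there are no other exceptions.

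\begin{teo}\label{t.main}
Let $\cF$ be a transversely oriented foliation with hyperbolic leaves of a closed oriented $3$-manifold $M$, and let $S$ be a minimal universal circle of $\cF$. Then exactly one of the following holds.
\begin{enumerate}
\item The action of $\pi_1(M)$ on $S$ is extremely proximal.
\item $\cF$ is a blow up of the weak stable foliation of an $\R$-covered Anosov flow, and $S$ is equivariantly homeomorphic to $S_\infty$.
\item $\cF$ is a blow up of the weak stable foliation of a skew Anosov flow, and $S$ is equivariantly homeomorphic to $S_k$ for some $2\leq k<\infty$.
\end{enumerate}
In {\upshape(ii)} and {\upshape(iii)} the homeomorphism identifies the fibers of the monotone maps. The action is minimal exactly in cases {\upshape(i)} and {\upshape(iii)}, and it has a dense orbit on pairs of distinct points exactly in case {\upshape(i)}.
\end{teo}

Blow ups are defined in \S\ref{ss.anosov}. In particular, the action on a minimal universal circle is minimal if and only if it has no global fixed point. For the standard circle, the only exceptions left are blow ups of foliations of suspension flows (Corollary \ref{c.final}). These are not uniform, so we recover \cite[Theorem 1.2]{FP}. Pairs cannot be replaced by triples: for the product foliation of $\Sigma\times S^1$, the action on triples factors through a properly discontinuous action of $\pi_1(\Sigma)$.

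The proof goes as follows. If the action is not extremely proximal, the leaves of some sublamination carry a distinguished ideal point, called a \emph{spine} (\S\ref{s.spine}). The order on the circle prevents a suitable piece of this sublamination from branching in both directions. This forces the complementary regions to be products, so the spine extends to every leaf (\S\ref{s.gaps}). The leafwise geodesics towards the spine then yield an Anosov flow (\S\ref{s.flow}), which has to be $\R$-covered (\S\ref{s.proof}).

The idea that a fan of leafwise geodesics should be an Anosov flow is due to Calegari, who proved a statement of this kind for atoroidal manifolds \cite[Theorem 5.5.8]{Ca3}. It also appears in a remark in \cite[\S4.3]{FP}. We give an independent proof, based on a counting argument, which applies in our setting. The model we use for the flow goes back to Thurston's extended convergence groups \cite{Th} and was developed in \cite{BFM,BWZ}.

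\section{Preliminaries}

\subsection{Taut foliations}\label{ss.taut}
See \cite[Chapter 4]{Ca4} for background. Leaves are smooth and tangent to a continuous plane field, and the leafwise metric varies continuously together with its leafwise derivatives. From now on $M$ is oriented and $\cF$ is transversely oriented. This loses nothing for Theorem \ref{t.branch}, since extreme proximality passes from a finite index subgroup to the whole group.

Write $G=\pi_1(M)$, let $L$ be the leaf space of $\Ft$, and let $\lambda(x)\in L$ be the leaf through $x\in\mt$. For $Y\subset L$, let $|Y|\subset\mt$ be the union of the leaves in $Y$. We fix a $G$-invariant Riemannian distance $d$ on $\mt$ which is at most the hyperbolic distance along each leaf.

There are no sphere or torus leaves, so $\cF$ is taut. Hence $\mt$ is contractible, $G$ is torsion free, and the leaves of $\Ft$ are properly embedded planes meeting each transversal at most once. We write $\lambda<\mu$ if a positive transversal goes from $\lambda$ to $\mu$, and then $[\lambda,\mu]$ is the set of leaves it meets. An \emph{interval} in $L$ is the set of leaves met by a transversal. Two leaves are \emph{comparable} if they lie in a common interval. We will use two facts.
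\begin{itemize}
\item[(T)] For all $\lambda,\mu\in L$ there is $g\in G$ with $\lambda<g\mu$.
\item[(P)] For every $R$ there is $N(R)$ such that a subset of a leaf whose points are at leafwise distance at least $1$ from each other has at most $N(R)$ points in any $d$-ball of radius $R$.
\end{itemize}
The first is tautness. The second holds because such a ball is covered by boundedly many small foliation boxes, and a leaf meets each box in at most one plaque.

Let $L^+_\lambda$ (resp.\ $L^-_\lambda$) consist of $\lambda$ and all leaves on its positive (resp.\ negative) side. These sets are connected, and $L^+_\mu\subset L^+_\lambda$ when $\lambda<\mu$. If $L^+_\lambda\cap L^+_\mu=\emptyset$, then no leaf of $L^+_\lambda$ is comparable to a leaf of $L^+_\mu$. A set $Y\subset L$ \emph{branches upwards} if $L^+_\lambda\cap L^+_\mu=\emptyset$ for some $\lambda,\mu\in Y$. It \emph{branches downwards} if the same holds for $L^-$. If $\cF$ is not $\R$-covered, a pair of non-separated leaves shows that $L$ branches in at least one direction.

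\subsection{Universal circles}\label{ss.uc}
A continuous degree one map between circles is \emph{monotone} if its fibers are connected. Its \emph{core} is the set of points where it is not locally constant. The core is perfect and determines the fibers. Two perfect subsets of a circle are \emph{unlinked} if they lie in closed arcs with disjoint interiors. Thus a monotone map is constant on a perfect set exactly when this set and the core are unlinked.

\begin{definition}[\cite{CD,Ca3}]\label{d.uc}
A \emph{universal circle} for $\cF$ is a circle $S$ with an action of $G$ and monotone maps $\phi_\lambda\colon S\to\partial_\infty\lambda$, for $\lambda\in L$, such that:
\begin{enumerate}
\item $\phi_{g\lambda}\circ g=g\circ\phi_\lambda$ for all $g\in G$;
\item the unit vector $\psi(x,a)$ at $x$ which is tangent to $\lambda(x)$ and points to $\phi_{\lambda(x)}(a)$ depends continuously on $(x,a)\in\mt\times S$;
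\item if $\lambda$ and $\mu$ are not comparable, the cores of $\phi_\lambda$ and $\phi_\mu$ are unlinked.
\end{enumerate}
It is \emph{minimal} if the union of the cores is dense in $S$.
\end{definition}

We do not require the action to be faithful. By our conventions it preserves the orientation of $S$. We write $\core(\lambda)$ for the core of $\phi_\lambda$, and $C(A)$ for the closure of $\bigcup_{\lambda\in A}\core(\lambda)$.

Let $m_x$ be the pullback to $S$ of the visual measure of $\partial_\infty\lambda(x)$ seen from $x$. It has no atoms, its mass is $2\pi$ and its support is $\core(\lambda(x))$. By (i), (ii) and compactness of $M$,
\begin{equation}\label{e.unif}
\sup_{B\text{ an arc}}|m_x(B)-m_y(B)|\longrightarrow0\quad\text{uniformly as } d(x,y)\to0 .
\end{equation}

The next lemma is a case of \cite[Theorem 2.2.8]{Ca3}.

\begin{lemma}\label{l.unlink}
If $L^+_\lambda\cap L^+_\mu=\emptyset$, then $C(L^+_\lambda)$ and $C(L^+_\mu)$ are unlinked.
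\end{lemma}

\begin{proof}
Suppose a monotone map is constant on $\core(\nu)$ for each $\nu$ in a connected set $A\subset L$. Its value there depends continuously on $\nu$, because by \eqref{e.unif} an open arc meeting $\core(\nu)$ meets the cores of all nearby leaves. There are only countably many possible values, since only countably many fibers are nondegenerate. So the map is constant on $C(A)$.

Apply this to $A=L^+_\lambda$ and the map $\phi_\nu$, for $\nu\in L^+_\mu$. It shows that $\core(\nu)$ and $C(L^+_\lambda)$ are unlinked. Now apply it to $A=L^+_\mu$ and a monotone map with core $C(L^+_\lambda)$.
\end{proof}

\subsection{Actions on the circle}
We use the following consequence of the work of Margulis and Ghys; see \cite[\S5.2]{Gh}.

\begin{teo}\label{t.ghys}
If an orientation preserving action on the circle is minimal and not extremely proximal, then in a suitable coordinate $\R/\Z$ it commutes with the rotation by $1/k$, for some integer $k\geq2$.
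\end{teo}

An extremely proximal action is clearly minimal. It also has a dense orbit on pairs (compare \cite[Proposition 5.5]{FP}). Indeed, take nonempty open sets with $U_1\cap V_1=U_2\cap V_2=\emptyset$. If $g(S\setminus U_1)\subset V_2$, then $gV_1\subset V_2$ and $gU_1\supset U_2$. So $g(U_1\times V_1)$ meets $U_2\times V_2$, and Baire's theorem gives a dense orbit.

\subsection{Anosov flows}\label{ss.anosov}
A flow without fixed points on a closed $3$-manifold $N$ is a \emph{topological Anosov flow} (see \cite{BM}) if it preserves two topologically transverse two-dimensional foliations, called stable and unstable, whose leaves are unions of orbits, and if the following hold in the universal cover, up to reparametrizing orbits.
\begin{itemize}
\item[(A1)] Orbits in the same stable (resp.\ unstable) leaf are forward (resp.\ backward) asymptotic.
\item[(A2)] There is $\delta>0$ such that two orbits in the same stable (resp.\ unstable) leaf which stay $\delta$-close in backward (resp.\ forward) time are equal.
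\end{itemize}
If the stable foliation is minimal, the flow is transitive (see \cite{BBM}), and so it is orbit equivalent to a smooth Anosov flow \cite{Sh}.

Let $L^s$ and $L^u$ be the leaf spaces in the universal cover. For $\lambda\in L^s$, the unstable leaves meeting $\lambda$ form an open interval $L^u_\lambda\subset L^u$, which is in bijection with the orbits in $\lambda$.

\begin{teo}[Barbot \cite{Bar}, Fenley \cite{Fen1,Fen2}]\label{t.tri}
For a transitive Anosov flow on $N$ with transversely oriented weak foliations, $\pi_1(N)$ acts minimally on $L^s$ and $L^u$, and one of the following holds.
\begin{enumerate}
\item The flow is orbit equivalent to a suspension, $L^s\cong L^u\cong\R$, and $L^u_\lambda=L^u$ for all $\lambda$.
\item The flow is \emph{skew}: $L^s\cong L^u\cong\R$, and there is a homeomorphism $\tau>\mathrm{id}$ of $L^u$, commuting with $\pi_1(N)$, such that the sets $L^u_\lambda$ are exactly the intervals $(u,\tau u)$.
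\item $L^s$ branches both upwards and downwards.
\end{enumerate}
\end{teo}

In the first two cases the flow is called \emph{$\R$-covered}. Any periodic orbit provides a deck transformation which preserves some $L^u_\lambda$ and contracts it to a unique fixed point.

We call $\cF$ a \emph{blow up} of a foliation $\mathcal G$ of $N$ if there is a map $M\to N$, inducing an isomorphism of fundamental groups, whose lift has two properties. It sends each leaf of $\Ft$ homeomorphically onto a leaf of $\widetilde{\mathcal G}$. The preimage of each leaf of $\widetilde{\mathcal G}$ is a single leaf or a compact interval of leaves.

\section{Spines and branching}\label{s.spine}

From here to the end of \S\ref{s.flow}, {\bf we assume that $S$ is a minimal universal circle on which the action is not extremely proximal.} By Theorem \ref{t.ghys} we are in one of two cases.
\begin{itemize}
\item[(A)] There is a closed invariant set $K$ with $\emptyset\neq K\neq S$. We put $\cK=\{K\}$.
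\item[(B)] The action is minimal and commutes with the rotation by $1/k$, where $k\geq2$. We let $\cK$ be the family of closed arcs of length $1-1/k$.
\end{itemize}
In both cases $\cK$ is a compact $G$-invariant family of closed sets, any two of which intersect.

\subsection{Finding a spine}
Let $X$ be the set of leaves $\lambda$ such that $\phi_\lambda$ is constant on some member of $\cK$. The value $\xi_\lambda\in\partial_\infty\lambda$ does not depend on the member, and we call it the \emph{spine} of $\lambda$. Put
\[
J_\lambda=S\setminus\phi_\lambda^{-1}(\xi_\lambda).
\]
This is an open arc whose closure contains $\core(\lambda)$.

\begin{lemma}\label{l.spine}
The set $X$ is closed, invariant and nonempty. The unit vector at $x$ pointing to $\xi_{\lambda(x)}$ is an invariant continuous vector field on $|X|$.
\end{lemma}

\begin{proof}
Everything except $X\neq\emptyset$ follows from the continuity and equivariance of $\psi$ and the compactness of $\cK$.

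Let $U$ be a component of $S\setminus K$ in case (A), and an open arc of length $1/k$ in case (B). Since $S$ is a minimal universal circle, some $\phi_\lambda$ is nonconstant on $U$. Choose $x_n\in\lambda$ converging to an ideal point outside $\phi_\lambda(S\setminus U)$. Then $m_{x_n}(S\setminus U)\to0$.

After passing to a subsequence, there are $g_n\in G$ such that $g_nx_n\to x$ and the arcs $g_n(S\setminus U)$ converge to a closed arc or point $F$. By \eqref{e.unif} we have $m_x(F)=0$, so $\phi_{\lambda(x)}$ is constant on $F$. Each $g_n(S\setminus U)$ contains a member of $\cK$, hence so does $F$. Therefore $\lambda(x)\in X$.
\end{proof}

Since $M$ is compact, $X$ contains a minimal nonempty closed invariant set $Z$. For $\lambda\in Z$, the stabilizer $G_\lambda$ is a torsion free Fuchsian group fixing $\xi_\lambda$, so it is trivial or infinite cyclic. Thus $\lambda/G_\lambda$ is a plane or an open annulus. In particular $Z$ has no isolated leaves, since otherwise it would project to a compact leaf.

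\subsection{Restrictions on branching}

\begin{prop}\label{p.B}
In case {\upshape(B)} the foliation is $\R$-covered.
\end{prop}

\begin{proof}
Otherwise, reversing the transverse orientation if needed, there are leaves with $L^+_{\mu_1}\cap L^+_{\mu_2}=\emptyset$. Choose finitely many leaves whose cores, taken together, meet every open arc of length $1/k$. These leaves lie in a connected set $A\subset L$ which is a finite union of compact intervals.

Let $\alpha$ be minimal for $<$ among the lower endpoints of these intervals, and take $\lambda<\alpha$. Then $\lambda\notin A$, so $A\subset L^+_\lambda$. By (T), each $L^+_{\mu_i}$ contains a translate of $A$. Since $G$ permutes the open arcs of length $1/k$, each $C(L^+_{\mu_i})$ meets all these arcs. But by Lemma \ref{l.unlink}, one of these two sets lies in a closed arc of length at most $1/2$. This is a contradiction.
\end{proof}

\begin{prop}\label{p.Y}
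There is a nonempty set $Y\subset Z$, open and closed in $Z$, whose translates partition $Z$, and which does not branch both upwards and downwards. In case {\upshape(A)}, the set $C(Y)$ lies in the closure of one component of $S\setminus K$. In case {\upshape(B)}, we have $Y=Z$.
\end{prop}

\begin{proof}
Case (B) follows from Proposition \ref{p.B}, so assume (A). For $\lambda\in Z$, the arc $J_\lambda$ lies in a component of $S\setminus K$. This component is a locally constant function of $\lambda$, because $a\in J_\lambda$ is an open condition on $\lambda\in Z$. Fix a component $\Omega$ which occurs, let $H$ be its stabilizer, and put
\[
Y=\{\lambda\in Z: J_\lambda\subset\Omega\}.
\]
Since $Z$ is minimal, the translates of $Y$ partition $Z$ and $H$ acts minimally on $Y$. It remains to exclude branching in both directions.

As $Y$ is closed and has no isolated points, some $\nu\in Y$ is accumulated by $Y$ from both sides. Given $\lambda,\mu\in Y$, minimality gives $h_1,h_2\in H$ with $h_1\lambda<\nu<h_2\mu$. So (T) holds for the action of $H$ on $Y$.

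Suppose that $Y$ branches downwards. We claim that for all $\lambda,\mu\in Y$, each of $L^+_\lambda$ and $L^-_\lambda$ has an $H$-translate inside $L^+_\mu$. For $L^+_\lambda$ this follows from (T) for $H$. For $L^-_\lambda$, take $\nu_1,\nu_2\in Y$ with $L^-_{\nu_1}\cap L^-_{\nu_2}=\emptyset$, so that $L^-_{\nu_2}\subset L^+_{\nu_1}$. Choose $h,h'\in H$ with $h\lambda<\nu_2$ and $\mu<h'\nu_1$. Then $h'hL^-_\lambda\subset L^+_\mu$, as claimed.

Identify $\Omega$ with $\R$ and let $q\in(-\infty,+\infty]$ be the supremum of $C(Y)\cap\Omega$. It is fixed by $H$. Since $C(Y)$ is perfect, it accumulates on $q$ from the left. Fix $\lambda\in Y$. Then one of $C(Y\cap L^+_\lambda)$ and $C(Y\cap L^-_\lambda)$ accumulates on $q$ from the left. By the claim, so does $C(L^+_\mu)$ for every $\mu\in Y$. Two unlinked sets cannot accumulate on the same point from the same side. By Lemma \ref{l.unlink}, $Y$ does not branch upwards.
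\end{proof}

Reversing the transverse orientation if necessary, we assume from now on that {\bf $Y$ does not branch downwards.}

\section{Complementary regions}\label{s.gaps}

In this section we extend the spine to all leaves. The argument uses the usual decomposition of a complementary region into a compact part and a thin part, as in \cite{Dip}.

\begin{prop}\label{p.gap}
The closure of each component $V$ of $\mt\setminus|Y|$ is the union of the leaves in an interval $[\lambda,\lambda']$, with $\lambda,\lambda'\in Y$. All leaves in this interval have the same core.
\end{prop}

\begin{proof}
Leaves separate $\mt$, so $V$ meets each foliation box in at most one slab. Hence $\partial V$ is a union of leaves of $Y$. Call such a leaf \emph{lower} if $V$ is on its positive side, and \emph{upper} otherwise. There is at most one lower leaf, since two of them would have disjoint negative sides.

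Let $\Theta$ be the lift of a flow on $M$ which is positively transverse to $\cF$. For $x$ in a lower leaf, let $r(x)\in(0,\infty]$ be the first time at which the forward $\Theta$-orbit of $x$ meets $|Y|$. For $x$ in an upper leaf, define $r(x)$ using the backward orbit. In each boundary leaf the set $\{r<\infty\}$ is open. On this set $r$ is continuous, and the leaf where the orbit lands is locally constant. It is a boundary leaf of the opposite type.

\smallskip
\emph{Step 1. For each boundary leaf $\mu$ and each $\eps>0$, the set $\{r\geq\eps\}$ has relatively compact image in $\mu/G_\mu$.}

Take $x_n\in\mu$ with $r(x_n)\geq\eps$. After passing to a subsequence, $g_nx_n$ converges for some $g_n\in G$. The translates of $Y$ are open in $Z$ and partition it, so $g_nY$ is eventually a fixed translate $Y'$. The points $g_nx_n$ lie in $|Y'|$. All on the same side, they have $\Theta$-segments of time length $\eps$ whose interiors miss $|Y'|$. Since they converge, they eventually lie in a single plaque. Thus $g_m^{-1}g_n\in G_\mu$ for large $m,n$, and $x_n$ converges in $\mu/G_\mu$.

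\smallskip
\emph{Step 2. Splitting $V$.}

The quotients $\mu/G_\mu$ are not compact, so by Step 1 there are boundary leaves of both types. Let $\lambda$ be the lower leaf. The preimage in $\lambda$ of a small annular neighborhood of an end of $\lambda/G_\lambda$ is connected and $G_\lambda$-invariant, and $r<\infty$ on it. So it lands in a single upper leaf $\lambda'$, and $G_\lambda\subset G_{\lambda'}$. Conversely, $G_{\lambda'}$ preserves $Y$, hence $V$, hence its unique lower leaf. Thus $\Gamma=G_\lambda=G_{\lambda'}$. The surfaces $A=\lambda/\Gamma$ and $A'=\lambda'/\Gamma$ are properly embedded in $\mt/\Gamma$, and they are both planes or both annuli.

By \eqref{e.unif}, choose $\eps$ so that $|m_x(B)-m_y(B)|<\pi$ for every arc $B$, whenever $x$ and $y$ lie on a $\Theta$-segment of time length at most $\eps$. Choose a compact disk or annulus $A'_0\subset A'$ such that the closure $E$ of its complement consists of one half-open annulus for each end, and such that $r<\eps$ on $E$.

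The backward orbits from $E$ land in $A$, because $\lambda$ is the only lower leaf. The landing map $E\to A$ is a proper embedding. So it sends the components of $E$ onto neighborhoods of distinct ends of $A$. Since $A$ and $A'$ have the same number of ends, the closure $A_0$ of the complement of the image is a compact disk or annulus. Let $V_1$ be the union of the orbit segments from $E$ to $A$.

The surfaces $A_0$ and $A_0'$, together with the segments starting on $\partial A_0'$, form an embedded closed connected surface $\Sigma$. Since $\mt$ is contractible and $\Gamma$ is trivial or $\Z$, we have $H_2(\mt/\Gamma;\Z/2)=0$. So $\Sigma$ bounds a compact region $V_0$. The components of $V_1\setminus\Sigma$ are not relatively compact, so they lie outside $V_0$. It follows that $V_0\cup V_1$ is a closed set whose frontier lies in $A\cup A'$. The set $V/\Gamma$ is connected, meets $V_1$ and misses $A\cup A'$. Therefore
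\[
\overline V\subset\widetilde V_0\cup\widetilde V_1,
\]
where $\widetilde V_i$ is the preimage of $V_i$ in $\mt$.

\smallskip
\emph{Step 3. Every half-plane in a leaf contained in $\overline V$ meets $\widetilde V_1$.}

Otherwise $\widetilde V_0$ contains leafwise disks of arbitrarily large radius $T$. Write $\widetilde V_0=\Gamma D$ with $D$ compact. Only finitely many $\Gamma$-translates of $D$ come within distance $1$ of $D$, and $\Gamma$ is cyclic or trivial. So such a disk is covered by $O(T)$ translates of $D$. But it contains a leafwise $1$-separated set of cardinality exponential in $T$. This contradicts (P).

\smallskip
By Step 3, each leaf in $\overline V$ meets a transversal from $\lambda$ to $\lambda'$. This proves the first assertion. Now let $\mu,\mu'\in[\lambda,\lambda']$, and let $B$ be an open arc meeting $\core(\mu)$. There is a half-plane in $\mu$ at all of whose points $m_x(B)\geq\pi$. Choose such a point $x$ in $\widetilde V_1$. The segment of $\widetilde V_1$ through $x$ meets $\mu'$ at a point $y$, and $m_y(B)>0$ by the choice of $\eps$. So $B$ meets $\core(\mu')$. By symmetry the two cores are equal.
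\end{proof}

\begin{cor}\label{c.global}
We have $Y=Z$ and $X=L$. In case {\upshape(A)}, the set $K$ is a single point.
\end{cor}

\begin{proof}
Every leaf has the same core as some leaf of $Y$, and so its monotone map has the same fibers. Hence $X=L$ and $C(Y)=C(L)=S$. In case (A), Proposition \ref{p.Y} shows that one component of $S\setminus K$ is dense. So $K$ is a point, and $Y=Z$ by the construction of $Y$.
\end{proof}

The intervals $[\lambda,\lambda']$ of Proposition \ref{p.gap} are pairwise disjoint, since $Y$ has no isolated leaves. These intervals and the remaining single leaves will be called \emph{classes}. We write $\hat\lambda$ for the class of $\lambda$. The arc $J_\lambda$ and the fibers of $\phi_\lambda$ depend only on $\hat\lambda$. An interval whose interior misses $Y$ lies in a single class.

A subset of $L$ is \emph{saturated} if it is a union of classes. Each class is accumulated by $Y$ from both sides. Cutting at leaves of $Y$ which are themselves accumulated from both sides, we see that each class has a neighborhood basis of saturated open intervals. So the space $\hat L$ of classes is a $1$-manifold. The group $G$ acts minimally on $\hat L$, and $\hat L$ does not branch downwards.

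\section{From a spine to an Anosov flow}\label{s.flow}

The goal of this section is the following.

\begin{prop}\label{p.anosov}
The foliation $\cF$ is a blow up of the stable foliation of a topological Anosov flow whose stable leaf space is $\hat L$.
\end{prop}

We use upper half-plane coordinates on each leaf, with the spine at $\infty$. Let $\Phi_t(s+ih)=s+ie^th$ be the flow towards the spine. By Lemma \ref{l.spine} it is a continuous flow on $\mt$ commuting with $G$. For $t\geq0$ it does not increase leafwise distances.

Normalizing the coordinates so that $x=i$ turns $\phi_{\lambda(x)}$ into a map
\[
\sigma_x\colon S\to\R\cup\{\infty\}.
\]
The value $\sigma_x(a)$ is continuous in $(x,a)$, and we have $\sigma_{gx}\circ g=\sigma_x$ and $\sigma_{\Phi_tx}=e^{-t}\sigma_x$. If $a,b\in J_\mu$ and $\phi_\mu(a)<\phi_\mu(b)$, put
\[
P_\mu(a,b)=\phi_\mu(a)+i\,(\phi_\mu(b)-\phi_\mu(a))\in\mu .
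\]
This is the unique $y\in\mu$ with $\sigma_y(a)=0$ and $\sigma_y(b)=1$. The map $P$ is defined on an open subset of $L\times S\times S$ and is continuous. The leafwise distance between $P_\mu(a,b)$ and a point of $\mu$ also varies continuously. Both facts are seen by expressing $P$ in terms of $\sigma$ along a transversal.

\subsection{Comparing nearby leaves}
Call $(a,b)$ \emph{admissible at $x$} if
\[
-3\leq\sigma_x(a)\quad\text{and}\quad\sigma_x(a)+\tfrac13\leq\sigma_x(b)\leq3 .
\]
Given $R>0$, we say that $x$ \emph{controls} the leaf $\mu$ if $P_\mu(a,b)$ is defined for every pair admissible at $x$, and all these points are within leafwise distance $R$ of each other and within $d$-distance $R$ of $x$.

\begin{lemma}\label{l.cover}
For a suitable $R$, there is a $G$-invariant family $\cB$ of pairs $(U,I)$, with finitely many orbits, such that:
\begin{enumerate}
\item the sets $U$ are open and relatively compact, and they cover $\mt$;
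\item $I$ is a saturated open interval containing every leaf that meets $\overline U$;
\item every point of $\overline U$ controls every leaf of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x$, and let $Q$ be the compact set of pairs defined like the admissible ones, with $4$ and $\frac14$ in place of $3$ and $\frac13$. The fibers of $\phi_\mu$ and the arc $J_\mu$ are constant on the class of $\lambda(x)$. So $P$ is defined on the product of this class with $Q$, and hence on $I'\times Q$ for some compact interval $I'$ which is a neighborhood of the class. By compactness, the distances in the definition of control are bounded on $I'\times Q$. Pairs which are admissible at points near $x$ belong to $Q$. This gives a pair $(U,I)$ with $x\in U$, for some value of $R$. Translates of finitely many of these sets $U$ cover $\mt$, and we take the largest $R$.
\end{proof}

We fix $R$ and $\cB$. Note that the cover is locally finite. An interval $I'$ is \emph{small at $x$} if $x\in U$ and $I'\subset I$ for some $(U,I)\in\cB$. This is an open condition on $x$.

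\begin{lemma}\label{l.back}
If $\Phi_{-n}x$ controls $\mu$ for all integers $n\geq0$, then $\sigma_x^{-1}(0)$ is a fiber of $\phi_\mu$ contained in $J_\mu$.
\end{lemma}

\begin{proof}
Put $x_n=\Phi_{-n}x$ and choose $c_n$ with $\sigma_x(c_n)=e^{-n}$. Let $a,b\in\sigma_x^{-1}(0)$. Then $(a,c_n)$ and $(b,c_n)$ are admissible at $x_n$, and in particular $a,b\in J_\mu$. The points $P_\mu(a,c_n)$ lie on the vertical geodesic over $\phi_\mu(a)$, and their heights do not increase. They leave every compact set, because they are within $R$ of $x_n$. So they converge to $\phi_\mu(a)$. Likewise $P_\mu(b,c_n)\to\phi_\mu(b)$. The two sequences stay within leafwise distance $R$, so $\phi_\mu(a)=\phi_\mu(b)$.

If instead $0<|\sigma_x(c)|\leq1$, then $\frac13\leq|\sigma_{x_n}(c)|\leq1$ for some $n\geq0$. So $(a,c)$ or $(c,a)$ is admissible at $x_n$, and $\phi_\mu(c)\neq\phi_\mu(a)$. The lemma follows because fibers are connected.
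\end{proof}

\subsection{Transverse expansion}
The next lemma is the main point of the section. It shows that leaves spread apart in the direction of the spine.

\begin{lemma}\label{l.count}
Let $I_0$ be an open interval meeting $Y$. There is no $z\in\mt$ such that $\Phi_nz$ controls every leaf of $I_0$ for all integers $n\geq0$.
\end{lemma}

\begin{proof}
Suppose $z$ is such a point, and put $z_n=\Phi_nz$. Choose $a$ and $b_n$ with $\sigma_z(a)=0$ and $\sigma_z(b_n)=e^n$. The pair $(a,b_n)$ is admissible at both $z_n$ and $z_{n+1}$. So for $\mu\in I_0$, the points $y_n=P_\mu(a,b_n)$ satisfy
\[
y_n=\Phi_{s_n}y_0,\qquad s_0=0,\qquad 0\leq s_{n+1}-s_n\leq R,\qquad d(y_n,z_n)\leq R .
\]
Apply (P) to the points $z_n$. It shows that an interval of length $1$ contains $s_n$ for at most $N=N(R+1)$ values of $n$. Hence $n+1\leq N(s_n+1)$. It follows that for every $T\geq0$, there is $n\leq N(T+1)$ with $d(\Phi_Ty_0,z_n)\leq2R$.

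Since $Y$ is minimal, the translates of the open set $|I_0|$ cover $|Y|$. So there is a compact set $D\subset|I_0|$ with $|Y|\subset GD$. For $w\in D$, the leafwise distance from $w$ to $P_{\lambda(w)}(a,b_0)$ is at most some constant $C$. Therefore, for every $w\in D$ and $T\geq0$,
\begin{equation}\label{e.shadow}
d(\Phi_Tw,z_n)\leq2R+C\quad\text{for some } n\leq N(T+1).
\end{equation}

Now fix a leaf of $Y$, with its coordinates, and let $o$ be the point $i$ in it. For integers $0\leq j\leq e^T$, put $w_j=e^{-T}(2j+i)$. These points are leafwise $1$-separated, and $d(\Phi_Tw_j,o)\leq2$. Choose $g_j\in G$ with $w_j\in g_jD$. By \eqref{e.shadow},
\[
d(g_jz_{n},o)\leq2R+C+2\quad\text{for some } n\leq N(T+1).
\]
The action on $\mt$ is proper and cocompact. So the number of elements of $G$ taking a given point into this ball is bounded independently of the point. Thus there are only $O(T)$ distinct elements $g_j$. By (P), each $g_jD$ contains a bounded number of the points $w_j$. This gives $e^T=O(T)$, which is absurd.
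\end{proof}

\begin{lemma}\label{l.shrink}
Let $t_n\to\infty$, and let $I_n$ be an interval which contains $\lambda(z_n)$ and is small at $\Phi_tz_n$ for all $0<t\leq t_n$. After passing to a subsequence, there are $g_n\in G$ such that $g_nz_n$ converges to a point $z$, and every neighborhood of the class of $\lambda(z)$ contains $g_nI_n$ for large $n$.
\end{lemma}

\begin{proof}
By local finiteness, for each $n$ there is $(U,I)\in\cB$ with $z_n\in\overline U$ and $I_n\subset I$. After translating and passing to a subsequence, this pair is independent of $n$ and $z_n\to z$. We may also assume that the endpoints of $I_n$ converge in the two-point compactification of $I$. The limit interval contains $\lambda(z)$. If it lies in the class of $\lambda(z)$, we are done.

Otherwise, some open interval $I_0$ meeting $Y$ lies in $I_n$ for all large $n$. For each $t>0$, it is small at $\Phi_tz_n$ for large $n$. By local finiteness there is $(U',I')\in\cB$ with $\Phi_tz\in\overline{U'}$ and $I_0\subset I'$. So $\Phi_tz$ controls every leaf of $I_0$, for every $t>0$. This contradicts Lemma \ref{l.count} applied to $\Phi_1z$.
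\end{proof}

\begin{lemma}\label{l.stay}
For every compact subset $Q$ of a leaf $\lambda$, there is a saturated open interval containing $\lambda$ which is small at $\Phi_{-t}x$ for all $x\in Q$ and $t\geq0$.
\end{lemma}

\begin{proof}
Let $I_n$ be a decreasing neighborhood basis of $\hat\lambda$ by saturated open intervals. If the lemma fails, there are $x_n\in Q$ and a first time $t_n\geq0$ such that $I_n$ is not small at $z_n=\Phi_{-t_n}x_n$. For each $T$, the compact set $\Phi_{[-T,0]}Q$ is covered by finitely many sets $U$ whose intervals contain $\hat\lambda$. These intervals contain $I_n$ for large $n$, so $t_n\to\infty$.

Apply Lemma \ref{l.shrink}, and choose $(U,I)\in\cB$ with $z\in U$. For large $n$ in the subsequence, $g_nz_n\in U$ and $g_nI_n\subset I$. So $I_n$ is small at $z_n$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{p.anosov}}
A \emph{rectangle} is a pair $(I,B)$, where $I$ is a saturated open interval and $B\subset S$ is an open arc, with the following property. For all $\mu\in I$, the arc $B$ lies in $J_\mu$ and is a union of fibers of $\phi_\mu$, and these fibers do not depend on $\mu$. Apply Lemmas \ref{l.stay} and \ref{l.back} with $Q$ a horocyclic segment centered at the spine. This shows that for every leaf $\lambda$ and every compact subset of $J_\lambda$, there is a rectangle $(I,B)$ with $\lambda\in I$ and with $B$ containing that subset.

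Define
\[
W=\{(\hat\lambda,f,f') : f<f'\text{ are fibers of }\phi_\lambda\text{ contained in }J_\lambda\}.
\]
For a rectangle $(I,B)$, both the set of classes in $I$ and the set of fibers in $B$ are open intervals. So $(I,B)$ gives a chart of $W$, of the form $\R\times\{(s,s'):s<s'\}$. The charts cover $W$, and the changes of chart respect each of the three coordinates. The group $G$ acts by homeomorphisms.

\smallskip
\emph{The space $W$ is Hausdorff.} Two points with the same class lie in a common chart. Two points with distinct comparable classes lie in charts with disjoint intervals. Suppose finally that $\lambda_1$ and $\lambda_2$ are not comparable, and let $(I_j,B_j)$ be rectangles with $\lambda_j\in I_j$. If the two charts meet, then some $\mu$ lies in $I_1\cap I_2$, and $B_1\cap B_2$ is a nonempty open union of fibers of $\phi_\mu$. On this set the cores of $\lambda_1$, $\mu$ and $\lambda_2$ coincide and are infinite. This is impossible by Definition \ref{d.uc}(iii), since unlinked sets share at most two points.

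\smallskip
\emph{The quotient manifold.} Define
\[
\Pi\colon\mt\to W,\qquad \Pi(x)=\big(\widehat{\lambda(x)},\ \sigma_x^{-1}(0),\ \sigma_x^{-1}(1)\big).
\]
This map is continuous, surjective and equivariant. It sends each leaf $\mu$ homeomorphically onto the set where the first coordinate is $\hat\mu$, with inverse given by $P_\mu$. Its fibers are points or arcs. The preimage of a compact product box in a chart is the image of a compact set under $P$, so $\Pi$ is proper. Hence $G$ acts on $W$ properly discontinuously and cocompactly. The action is free because $G$ is torsion free.

Moreover, $W$ is simply connected. Indeed, $\Pi$ lifts to the universal cover of $W$. The lift is constant on the connected fibers of the quotient map $\Pi$, so it descends to a section of the covering. Thus $N=W/G$ is a closed $3$-manifold with fundamental group $G$. We give $W$ the lift $d_W$ of a Riemannian distance on $N$. The map $\Pi$ is then uniformly continuous.

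\smallskip
\emph{The flow.} In charts, the sets where $\hat\lambda$ is constant define the stable foliation, and the sets where $f$ is constant define the unstable foliation. Both are transversely oriented. They intersect in the lines where only $f'$ varies, which we orient by increasing $f'$. These lines descend to an oriented one-dimensional foliation of $N$, which is the orbit foliation of a flow \cite{Wh}. Up to parametrization, the orbits in $W$ are the curves $t\mapsto\Pi(\Phi_tx)$. It remains to check (A1) and (A2).

Two vertical geodesics in a leaf are forward asymptotic. By uniform continuity of $\Pi$, this gives (A1) for stable leaves.

For unstable leaves, being backward asymptotic is an equivalence relation. So it suffices to show that each orbit is backward asymptotic to the nearby orbits in its unstable leaf. Let $\Pi(x)=(\hat\lambda,f,f')$, and put $f_t=\sigma_x^{-1}(e^{-t})$. By Lemma \ref{l.stay}, there is a rectangle $(I,B)$ with $\lambda\in I$ and $f,f'\subset B$, such that $I$ is small along the backward orbit of $x$. For $\mu\in I$ and $t\geq0$, put
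\[
w_t=(\hat\lambda,f,f_t)=\Pi(\Phi_{-t}x),\qquad w'_t=(\hat\mu,f,f_t).
\]
Given $t_n\to\infty$, apply Lemma \ref{l.shrink} to $z_n=\Phi_{-t_n}x$ and $I_n=I$. Along a subsequence, $g_nw_{t_n}\to\Pi(z)$. The points $g_nw'_{t_n}$ have the same last two coordinates as $g_nw_{t_n}$, and their first coordinate tends to the class of $\lambda(z)$. So they also converge to $\Pi(z)$. Hence $d_W(w_t,w'_t)\to0$, which proves (A1).

By continuity and cocompactness, there is $\delta>0$ with the following property. If $(\hat\mu,f_1,f_1')$ is within $\delta$ of $\Pi(x)$, then $\lambda(x)$ and $\mu$ are joined by an interval which is small at $x$, and $|\sigma_x|<1$ on $f_1$. Consider the orbit with coordinates $(\hat\mu,f_1)$.
\begin{itemize}
\item Suppose it stays $\delta$-close to the backward orbit of $\Pi(x)$. Then $e^t|\sigma_x|<1$ on $f_1$ for all $t\geq0$, so $f_1=\sigma_x^{-1}(0)$.
\item Suppose it stays $\delta$-close to the forward orbit of $\Pi(x)$. Then the interval joining $\lambda(x)$ and $\mu$ is small at all $\Phi_tx$ with $t\geq0$. By Lemma \ref{l.count} its interior misses $Y$, so $\hat\mu$ is the class of $\lambda(x)$.
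\end{itemize}
The first coordinate is constant on stable leaves and the second on unstable leaves, so these two statements give (A2). Finally, $\Pi$ descends to a map $M\to N$ which exhibits $\cF$ as a blow up of the stable foliation. \qed

\section{Proof of Theorems \ref{t.branch} and \ref{t.main}}\label{s.proof}

Assume that the action on the minimal universal circle $S$ is not extremely proximal, and consider the flow given by Proposition \ref{p.anosov}. Its stable leaf space $\hat L$ has a minimal action, so the flow is transitive and Theorem \ref{t.tri} applies. Since $\hat L$ does not branch downwards, the flow is $\R$-covered. Thus $\hat L\cong\R$. As classes are compact intervals, $L$ is Hausdorff, and so $\cF$ is $\R$-covered. This proves Theorem \ref{t.branch}.

We now identify $S$. The coordinate $f$ is constant on each unstable leaf $u$, and we denote its value by $f(u)\subset S$. For each $\lambda$, the map $u\mapsto f(u)$ is a bijection from $L^u_\lambda$ to the set of fibers of $\phi_\lambda$ in $J_\lambda$. We orient $L^u\cong\R$ so that these bijections are increasing. Give
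\[
\cH=\{(u,a): u\in L^u,\ a\in f(u)\}
\]
the lexicographic order. It is covered by countably many open intervals, each order isomorphic to some $J_\lambda$, and it is homeomorphic to $\R$. The projection $p_1\colon\cH\to L^u$ is continuous, monotone and proper. The projection $p_2\colon\cH\to S$ is an orientation preserving local homeomorphism. Its image $\bigcup_\lambda J_\lambda$ is dense, because the cores are. Both projections are equivariant.

\smallskip
\emph{Case} (A). By Corollary \ref{c.global}, $K$ is a point. The map $p_2$ misses $K$, so it is a homeomorphism onto an open arc. This arc is dense, so it equals $S\setminus K$. In particular the sets $f(u)$ are pairwise disjoint. Hence, for every $\lambda$, the set $f(u)$ is either a fiber of $\phi_\lambda$ or disjoint from $J_\lambda$. In both cases $\phi_\lambda$ is constant on $f(u)$. Since $S$ is a minimal universal circle, $f(u)$ is a point. So $p_1$ is a homeomorphism and $S\cong S_\infty$.

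\smallskip
\emph{Case} (B). The map $p_2$ lifts to a homeomorphism from $\cH$ onto an open interval in the universal cover of $S$. Each element of $G$ has a lift preserving this interval. So a finite endpoint of the interval would project to a global fixed point, and there is none. Thus $p_2$ is a universal covering. Its positive deck generator $\zeta$ commutes with $G$.

Let $C\subset\cH$ be the closure of the union of the one-point fibers of $p_1$. Since $G$ acts minimally on $L^u$, every nonempty closed invariant subset of $\cH$ projects onto $L^u$, and so contains $C$. Applying this to $\zeta^{\pm1}C$ gives $\zeta C=C$. So $p_2(C)$ is closed and invariant, and minimality of the action on $S$ gives $C=\cH$. Therefore $p_1$ is a homeomorphism. We may regard $\zeta$ as a homeomorphism of $L^u$ which has no fixed points and commutes with $G$.

Choose $g\in G$ which contracts some $L^u_\lambda$ to a point $u_1$. If the flow were a suspension, $u_1$ would be the only fixed point of $g$, and $\zeta$ would fix it. So the flow is skew. The attracting fixed points of $g$ are then exactly the points $\tau^nu_1$, so $\zeta u_1=\tau^\ell u_1$ for some $\ell\geq1$. The map $\tau^{-\ell}\zeta$ fixes the dense orbit of $u_1$ pointwise. Hence $\zeta=\tau^\ell$ and $S\cong S_\ell$. Finally $\ell\neq1$, because the complement of $J_\lambda$ contains a nondegenerate arc.

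\smallskip
In both cases $J_\lambda$ corresponds to $L^u_\lambda$, and $\phi_\lambda$ is injective on it. So the fibers of $\phi_\lambda$ agree with those of the model.

It remains to describe the dynamics in the exceptional cases. The action on $S_\infty$ has a fixed point. The action on $S_k$ is minimal for finite $k$, because the action on $L^u$ is. For $S_\infty$, the pairs $(a,b)$ in $L^u$ with $a<b$ and those with $a>b$ form two disjoint invariant open sets. For $S_k$ with $2\leq k<\infty$, so do the pairs with $b\in(a,\tau a)$ and those with $b\in(\tau a,a)$. Hence in cases (ii) and (iii) there is no dense orbit on pairs. In particular the three cases are mutually exclusive, and Theorem \ref{t.main} is proved. \qed

\begin{cor}\label{c.final}
Let $M$ be oriented and let $\cF$ be transversely oriented, with hyperbolic leaves.
\begin{enumerate}
\item If $\cF$ is not $\R$-covered and $S$ is any universal circle, then $C(L)$ is the unique minimal set of the action on $S$.
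\item If $\cF$ is $\R$-covered, the action on its standard universal circle is extremely proximal, unless $\cF$ is a blow up of the weak stable foliation of a suspension Anosov flow.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), collapsing the closures of the components of $S\setminus C(L)$ gives a minimal universal circle. By Theorem \ref{t.branch}, every nonempty closed invariant subset of $S$ projects onto it. So such a subset contains all one-point fibers of the collapse, and these are dense in $C(L)$.

For (ii), the maps $\phi_\lambda$ are injective. In cases (ii) and (iii) of Theorem \ref{t.main}, this happens only if $S\cong S_\infty$ and $L^u_\lambda=L^u$, that is, for a suspension.
\end{proof}

\section{The exceptional circles}\label{s.examples}

We finish by checking that all the exceptions in Theorem \ref{t.main} occur. We claim no novelty for these examples; universal circles of skew flows are also discussed in \cite{BT}.

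Take an $\R$-covered Anosov flow with transversely oriented weak foliations. Up to orbit equivalence, the stable leaves are hyperbolic, and the orbits in each stable leaf $\lambda$ are the geodesics directed towards one ideal point $\xi_\lambda$. See \cite[Corollary 5.23]{BFP} and \cite[Proposition 5.3]{Po}. The interval $L^u_\lambda$ embeds in $S_\infty$ and, if the flow is skew, in every $S_k$. On this interval let $\phi_\lambda(u)$ be the backward ideal point of the orbit $\lambda\cap u$. Send the rest of the circle to $\xi_\lambda$.

These maps are monotone and equivariant. They vary continuously at the pairs $(\lambda,u)$ with $u\in L^u_\lambda$, because the two foliations are transverse. For the other pairs, choose a compact interval $[u_1,u_2]\subset L^u_\lambda$ such that $\phi_\lambda(u_1)$ and $\phi_\lambda(u_2)$ are close to $\xi_\lambda$. For $\mu$ near $\lambda$, monotonicity shows that $\phi_\mu$ maps the complement of $[u_1,u_2]$ into a short arc around $\xi_\mu$. This gives continuity everywhere.

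Condition (iii) of Definition \ref{d.uc} is vacuous, since all leaves are comparable. The cores are dense, since the intervals $L^u_\lambda$ cover $L^u$. So $S_\infty$ and all the $S_k$ are minimal universal circles. The weak foliations of skew flows are uniform \cite{Th}, so these examples also show that \cite[Theorem 1.2]{FP} depends on the choice of the standard circle.

\end{document}
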